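# De Giorgi–Nash–Moser theory for isotropic Lévy kernels without scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nonlocal $p$-Laplace equations with bounded measurable coefficients and an arbitrary isotropic Lévy measure. Bounded solutions satisfy a De Giorgi–Nash estimate in the intrinsic scale of the measure, with constants independent of the measure. We characterize the measures for which the scale-invariant weak Harnack inequality holds, and for $p<n$ we prove its endpoint form for all of them. For monotone doubling kernels we give an explicit necessary and sufficient condition for the scale-invariant Harnack inequality. In particular, that inequality is stable under bounded measurable changes of the coefficients.

## 1. Introduction

Let $1<p<\infty$ and $J(t)=|t|^{p-2}t$. We consider weak solutions for the operator

$$
\mathcal Lu(x)=\mathrm{p.v.}\int J\big(u(x)-u(x+z)\big)\,a(x,x+z)\,\nu(dz).
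$$

The coefficient $a$ is Borel and symmetric, with $\Lambda^{-1}\le a\le\Lambda$. The measure $\nu\neq0$ on $\mathbb R^n\setminus\{0\}$ satisfies $\int\min\{1,|z|^p\}\,d\nu<\infty$. We always assume that $\nu$ is *isotropic*, meaning one of the following:

- $n\ge2$ and $\nu$ is rotation invariant;
- $n=1$ and $\nu=j(|z|)\,dz$ with $j$ nonincreasing.

For $n\ge2$ the measure may be singular, and it may vanish on arbitrarily long ranges of scales. Put

$$
K(r)=r^{-p}\int_{|z|\le r}|z|^p\,d\nu,\qquad L(r)=\nu(|z|>r),\qquad h(r)=K(r)+L(r).
$$

### Previous results

*Kernels of positive order.* For $\nu=|z|^{-n-sp}dz$, Hölder and Harnack estimates with measurable coefficients were proved by Kassmann [Ka] and Di Castro, Kuusi and Palatucci [DKP1, DKP2], among others. See [DK, BKKL] for more general linear operators.

For general $p$, the widest radial class known to us is that of Ok and Song [OS]. They take $\nu=\phi(|z|)|z|^{-n-p}dz$ with two-sided power scaling of $\phi$, and their constants depend on the scaling parameters. Liu and Tian [LT] prove existence of solutions for every admissible $\phi$. They also prove an endpoint weak Harnack inequality for a "nearly critical" subclass of the kernels in [OS].

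*Weakly singular kernels.* Kassmann and Mimica [KaM] obtained intrinsic moduli of continuity for linear operators in nondivergence form. Jarohs, Kassmann and Weth [JKW] proved continuity of weak solutions for $p=2$. Their kernels need not be radial, but must have order less than one and satisfy a doubling or bounded-variation condition. Krylov–Safonov type estimates can fail at order zero [Mi].

*Which kernels satisfy the Harnack inequality?* For Lévy processes ($p=2$, $a=1$), positive results appear in [KiM, G, GK] and counterexamples in [MM]. Malmquist [Ma] studied the characterization problem for monotone doubling kernels. His criteria, in terms of $K$, $L$ and $r^nj(r)$, decide many cases; for example, $L\lesssim K$ is sufficient. To our knowledge no necessary and sufficient condition was known, even for $p=2$ and $a=1$.

### New results

All suprema, infima and oscillations of solutions are essential ones. Balls in the same statement are concentric.

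**Theorem A.** *There are $\alpha,C>0$, depending only on $n,p,\Lambda$, with the following property. If $u\in L^\infty(\mathbb R^n)$ solves $\mathcal Lu=f$ in $B_R$, then for $0<r\le R$,*

$$
\operatorname*{osc}_{B_r}u\le C\left(\frac{h(R)}{h(r)}\right)^{\alpha}\left[\|u\|_\infty+\left(\frac{\|f\|_\infty}{h(R)}\right)^{1/(p-1)}\right].
$$

*Consequently, bounded solutions of $\mathcal Lu=0$ in $\mathbb R^n$ are constant. If $\nu$ has infinite mass, bounded solutions with bounded right-hand side are continuous.*

Infinite mass is necessary for the last statement, since otherwise $\mathcal Lu$ is bounded for every bounded $u$. The scale $h$ is the correct one: for $p=2$ and $a=1$, the function $u=\cos(x_1/r)$ has $|\mathcal Lu|\le2h(r)$. Some geometric hypothesis is needed, since the Liouville property fails for $\nu=\delta_1+\delta_{-1}$.

Fix $R_0\in(0,\infty]$. We say that the *weak Harnack inequality* holds if, for some $q,C>0$,

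$$
\Big(\frac1{|B_r|}\int_{B_r}u^q\Big)^{1/q}\le C\inf_{B_r}u
$$

whenever $r<R_0$, $u\ge0$ in $\mathbb R^n$, and $\mathcal Lu\ge0$ in $B_{2r}$. The *Harnack inequality* holds if $\sup_{B_r}u\le C\inf_{B_r}u$ whenever, in addition, $\mathcal Lu=0$ in $B_{2r}$.

**Theorem B.** *The weak Harnack inequality holds if and only if $L\le AK$ on $(0,R_0)$ for some $A<\infty$.*

*Suppose this condition holds and $p<n$. Let $r<R_0$, and let $u\ge0$ and $\mathcal Lu\ge0$ in $B_{2r}$. If $k>0$ and $\theta=|\{u\ge k\}\cap B_r|/|B_r|>0$, then*

$$
k\left(\frac{\theta\,h(\theta^{1/n}r)}{h(r)}\right)^{1/(p-1)}\le C(n,p,\Lambda,A)\Big(\inf_{B_r}u+\mathcal T\Big),\tag{1.1}
$$

*where $\mathcal T^{p-1}=h(r)^{-1}\sup_{x\in B_{3r/2}}\int u_-(x+z)^{p-1}\nu(dz)$.*

The function $\Phi$ of [LT] is a constant multiple of $r^ph(r)$, and nearly critical kernels satisfy $L\le AK$. Thus (1.1) extends the main inequality of [LT] to every isotropic measure that has a weak Harnack inequality at all.

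**Theorem C.** *Let $\nu=j(|z|)\,dz$, where $j>0$ is nonincreasing and*

$$
j(t)\le D\,j(t+\min\{t,R_0\})\qquad\text{for all }t>0.\tag{1.2}
$$

*Then the Harnack inequality holds if and only if there is $c_*>0$ such that*

$$
r^nj(r)\ge c_*K(r)\quad\text{at every }r<R_0\text{ for which }K(r)=L(r).\tag{1.3}
$$

*In that case the Harnack constant depends only on $n,p,\Lambda,D,c_*$.*

For $R_0=\infty$, (1.2) is the doubling condition. For finite $R_0$ it also allows exponential tails.

Condition (1.3) does not involve $a$, so the Harnack inequality holds for one coefficient if and only if it holds for all. For $R_0<\infty$, the proof shows that it can fail only if $K/L$ has both $0$ and $\infty$ as limit points when $r\to0$. Section 6 ends with an example of failure.

### Method

No Sobolev inequality is available in this generality. We replace it by a De Giorgi lemma in uniformly local norms (Proposition 4). Jumps are split at a length that depends on the density of the level set. Short jumps give a Faber–Krahn inequality, and long jumps are controlled by the smoothing of spherical means.

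Radial cutoffs are also inadequate for Theorem A. We build the barrier from the solution itself, by running a translation-invariant random walk on one of its level sets.

Subtracting a barrier inside De Giorgi's truncations follows [CCV]. Iterating along intrinsic scales follows [KaM].

## 2. Preliminaries

Unless stated otherwise, $c$ and $C$ depend only on $n,p,\Lambda$. We call such constants universal.

Write $\Delta g=g(x)-g(y)$. Let $\pi$ be the image of $dx\,\nu(dz)$ under $(x,z)\mapsto(x,x+z)$; it is a symmetric measure. Set

$$
\mathcal E(u,\varphi)=\frac12\iint J(\Delta u)\,\Delta\varphi\;a\,d\pi,\qquad \mathcal E(u)=\mathcal E(u,u).
$$

The space $V(\Omega)$ consists of the measurable $u:\mathbb R^n\to\mathbb R$ with $u\in L^p(U)$ and $\iint_{U\times\mathbb R^n}|\Delta u|^pd\pi<\infty$ for all $U\Subset\Omega$. A *test function* is a $\varphi\in L^p$ of finite energy that vanishes outside a compact subset of $\Omega$.

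We write $\mathcal Lu\le f$ in $\Omega$ if $u\in V(\Omega)$ and $\mathcal E(u,\varphi)\le\int f\varphi$ for all test functions $\varphi\ge0$. Supersolutions and solutions are defined accordingly. If $u,\tilde u\in V(\Omega)$ agree in $\Omega$, then in $\Omega$

$$
\mathcal L\tilde u-\mathcal Lu=\int_{x+z\notin\Omega}\big[J(u(x)-\tilde u(x+z))-J(u(x)-u(x+z))\big]a\,\nu(dz).\tag{2.1}
$$

Distinguishing the cases $Y\le X/2$ and $Y>X/2$ gives

$$
J(X-Y)\ge2^{1-p}X^{p-1}-2Y^{p-1}\qquad(X,Y\ge0).\tag{2.2}
$$

The function $h(r)=\int\min\{1,|z|^p/r^p\}\,d\nu$ is positive, locally Lipschitz and nonincreasing, and $r^ph(r)$ is nondecreasing. Moreover $h(0+)=\nu(\mathbb R^n)$, $h(\infty)=0$, and $-rh'=pK$ almost everywhere. By dilating and multiplying $\nu$ by a constant, we may normalize any given radius to $1$, with $h(1)=1$.

The *cutoff between $B_\rho$ and $B_{\rho+s}$* is the radial piecewise linear function $\eta$ equal to $1$ on $B_\rho$ and $0$ outside $B_{\rho+s}$. It satisfies $\int|\eta(x+z)-\eta(x)|^p\nu(dz)\le h(s)$.

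For $F\ge0$ put

$$
[F]_t=\sup_{x\in\mathbb R^n}\frac1{|B_t|}\int_{B_t(x)}F .
$$

For $s\le t$ we have $c[F]_t\le[F]_s\le(t/s)^n[F]_t$.

Let $\sigma_t$ be the uniform probability on $\{|z|=t\}$ if $n\ge2$, and on $[-t,t]$ if $n=1$. Then $\nu$ is a mixture of the $\sigma_t$, and its restriction to $\{|z|\le s\}$ is a mixture of those with $t\le s$.

**Lemma 1.** *Let $U'$ be the $4s$-neighbourhood of a measurable set $U$. Then*

$$
\frac{K(s)}{|B_s|}\int_U\int_{B_s(x)}|\Delta g|^p\,dy\,dx\le C\iint_{x,y\in U',\ |x-y|\le s}|\Delta g|^p\,d\pi.\tag{2.3}
$$

*Moreover,*

$$
K(s)\|g\|_p^p\le C\iint_{|x-y|\le s}|\Delta g|^pd\pi\qquad\text{if }[1_{\{g\ne0\}}]_s\le\tfrac12,\tag{2.4}
$$

$$
h(s)\|g\|_p^p\le C\,\mathcal E(g)\qquad\text{if }|\{g\neq0\}|\le|B_s|.\tag{2.5}
$$

*Proof.* For (2.3) it suffices to treat $\nu=\sigma_t$ with $t\le s$, for which $K(s)\le(t/s)^p$. Let $N=\lceil s/t\rceil$, and let $z_1,z_2$ be independent with law $\sigma_t$.

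The density of $\sigma_1*\sigma_1$ is bounded below on $B_1$; for $n\ge2$ it equals $c|x|^{-1}(4-|x|^2)^{(n-3)/2}$. Hence the law of $N(z_1+z_2)$ has density at least $cs^{-n}$ on $B_s$. Join $x\in U$ to $x+N(z_1+z_2)$ by $N$ steps $z_1$ followed by $N$ steps $z_2$. This path stays in $U'$. Minkowski's inequality costs a factor $(2N)^p\le C(s/t)^p$, which proves (2.3).

Taking $U=\mathbb R^n$ gives (2.4).

For (2.5) we may again take $\nu=\sigma_t$. Apply (2.4) at the radius $s'=\max\{2s,t\}$, and note that $h(s)\le CK(s')$. ∎

Let $\nu_t$ be the restriction of $\nu$ to $\{|z|>t\}$, and let $\lambda_t$ be the uniform probability on $B_t\setminus B_{t/2}$. Define the probability measure

$$
\mu_t=\frac{\nu_t+K(t)\lambda_t}{h(t)},
$$

and put $\ell=2n+3$.

**Lemma 2.**

(a) *The measure $\mu_t^{*\ell}$ has a density $k$ with $\|k(\cdot+\zeta)-k\|_1\le C|\zeta|/t$, and $k*F\le C[F]_t$ for all $F\ge0$.*

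(b) *For every measurable set $E$, $\ [1_E\cdot(\mu_t*1_E)]_t\le C[1_E]_t^{5/4}$.*

*Proof.* Take $t=1$. If $n=1$, then $j(1)\le CK(1)$, so $\mu_1$ has a density of total variation at most $C$. Hence $\mu_1*F\le C[F]_1$, and both claims follow.

Let $n\ge2$. Then $\mu_1$ is an average of measures $\sigma_\rho$ with $\rho\ge1/2$. We use the classical bound $|\hat\sigma_\rho(\xi)|^2\le C(1+\rho|\xi|)^{1-n}$.

(a) It suffices to treat $k=\sigma_{\rho_1}*\dots*\sigma_{\rho_\ell}$ with $\rho_1\ge\dots\ge\rho_\ell\ge1/2$. This is an $L^2$ function supported in $\{||x|-\rho_1|\le\ell\rho_2\}$, a set of volume at most $C\rho_1^{n-1}\rho_2$. Also

$$
|\hat k(\xi)|^2\le C(\rho_1|\xi|)^{1-n}(\rho_2|\xi|)^{-1}(1+|\xi|)^{-2n-1}.
$$

By Cauchy–Schwarz and Plancherel, for $1\le i\le n$,

$$
\|\nabla^ik\|_1^2\le C\int|\xi|^{2i-n}(1+|\xi|)^{-2n-1}d\xi\le C.
$$

So $\|k\|_{W^{n,1}}\le C$, which gives the translation estimate. The embedding $W^{n,1}(Q)\subset L^\infty(Q)$ on the unit lattice cubes gives $\sum_Q\sup_Qk\le C$. Hence $k*F\le C[F]_1$.

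(b) Let $\theta=[1_E]_1$ and $E'=E\cap B_1(x_0)$. Splitting the Fourier integral at $|\xi|=\theta^{-1/n}$ gives

$$
\|\sigma_\rho*1_{E'}\|_2^2\le C\rho^{1-n}\int|\widehat{1_{E'}}|^2|\xi|^{1-n}d\xi\le C\rho^{1-n}\theta^{2-1/n}.
$$

The support of $\sigma_\rho*1_{E'}$ is covered by $C\rho^{n-1}$ unit balls, so it meets $E$ in measure at most $C\rho^{n-1}\theta$. By Cauchy–Schwarz,

$$
\int_{E'}\sigma_\rho*1_E=\int_E\sigma_\rho*1_{E'}\le C\theta^{3/2-1/(2n)}\le C\theta^{5/4}.\qquad∎
$$

The next lemma is a version of the logarithmic estimate of [Ka, DKP2].

**Lemma 3.** *Let $\delta>0$, $u\ge0$ in $\mathbb R^n$, and $\mathcal Lu\ge-\delta^{p-1}h(r)$ in $B_{7r}$. Then $g=\log(u+\delta)$ satisfies*

$$
K(r)\int_{B_r}\int_{B_r(x)}|\Delta g|^p\,dy\,dx\le Cr^{2n}h(r),\tag{2.6}
$$

$$
\int_{B_r}\int\big(g(x+z)-g(x)\big)_+\,\mu_r(dz)\,dx\le Cr^n.\tag{2.7}
$$

*Proof.* Test with $\varphi=\eta^p(u+\delta)^{1-p}$, where $\eta$ is the cutoff between $B_{5r}$ and $B_{6r}$. Suppose $\tau=(u(x)+\delta)/(u(y)+\delta)<1$. By convexity,

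$$
\eta(y)^p\le\tau^{(1-p)/2}\eta(x)^p+(1-\sqrt\tau)^{1-p}|\Delta\eta|^p.
$$

Therefore

$$
\begin{aligned}
-J(\Delta u)\Delta\varphi&=(1-\tau)^{p-1}\big(\tau^{1-p}\eta(x)^p-\eta(y)^p\big)\\
&\ge(1-\tau)^{p-1}\big(\tau^{1-p}-\tau^{(1-p)/2}\big)\eta(x)^p-2^{p-1}|\Delta\eta|^p\\
&\ge c\,\eta(x)^p|\log\tau|^p-2^{p-1}|\Delta\eta|^p .
\end{aligned}
$$

Integration gives $\iint\eta(x)^p(g(y)-g(x))_+^p\,d\pi\le Cr^nh(r)$. With (2.3) this yields (2.6). These two bounds and Jensen's inequality yield (2.7). ∎

## 3. A De Giorgi lemma for all isotropic measures

**Proposition 4.** *There are universal constants $\varepsilon\in(0,1)$ and $C_0$ with the following property. Let $r>0$, $f\in\mathbb R$ and $v\in V(\Omega)$. Let $\psi$ be bounded, with Lipschitz constant at most $\varepsilon/r$. Put*

$$
w=v-\psi,\qquad e(x,y)=\big(\min\{v(y),\psi(y)\}-\psi(x)\big)_+\le|\Delta\psi|.
$$

*Assume that:*

(i) *$w\le1$ in $\mathbb R^n$, $w\le0$ outside a compact subset of $\Omega$, and $[w_+]_r\le\varepsilon$;*

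(ii) *$\mathcal E(v,\varphi)\le f\int\varphi$ for all test functions $\varphi\ge0$ that vanish on $\{w\le0\}$;*

(iii) *$f+C_0\int_{|z|>r}e(x,x+z)^{p-1}\nu(dz)\le\varepsilon h(r)$ for almost every $x$ with $w(x)>0$.*

*Then $w\le1/2$ almost everywhere.*

*Proof.* The constants below do not depend on $\varepsilon$. For a level $l\ge0$ put $W=(w-l)_+$, so that $0\le W\le1$. Write $\varepsilon_t=\varepsilon h(r)/h(t)$.

**Step 1: an energy inequality.** For any function $\eta\ge0$,

$$
J(\Delta v)\Delta(\eta^pW)\ge c|\Delta(\eta W)|^p-C\,\overline W^p|\Delta\eta|^p-C\,\overline\eta^p|\Delta\psi|^p,\tag{3.1}
$$

where a bar denotes the larger of the values at $x$ and $y$.

To see this, assume $W(x)\ge W(y)$ and $W(x)>0$, and write $\Delta(\eta^pW)=\eta(x)^p\Delta W+W(y)\Delta(\eta^p)$. Since $\Delta v\ge\Delta W-|\Delta\psi|$, (2.2) and Young's inequality give

$$
J(\Delta v)\Delta W\ge c(\Delta W)^p-C|\Delta\psi|^p.
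$$

If $W(y)>0$, then $|\Delta v|\le\Delta W+|\Delta\psi|$. So for every $\delta>0$,

$$
|J(\Delta v)W(y)\Delta(\eta^p)|\le\delta\,\overline\eta^p(\Delta W+|\Delta\psi|)^p+C_\delta\overline W^p|\Delta\eta|^p .
$$

Now use $\overline\eta\le\eta(x)+|\Delta\eta|$ and $|\Delta(\eta W)|\le\eta(x)\Delta W+\overline W|\Delta\eta|$, and take $\delta$ small. This proves (3.1), without using $W\le1$.

Let $0<s\le t\le r$, and let $\eta$ be the cutoff between $B_t(x_0)$ and $B_{2t}(x_0)$, for an arbitrary $x_0\in\mathbb R^n$. Use $\varphi=\eta^pW$ in (ii), and apply (3.1) to the pairs with $|x-y|\le s$. By symmetry, the other pairs contribute

$$
\int\varphi(x)\int J(v(x)-v(x+z))\,a\,\nu_s(dz)\,dx.
$$

If $W(x)>0$, then $\Delta v\ge W(x)-W(y)-e(x,y)$. So (2.2) gives

$$
a\,J(\Delta v)\ge cW(x)^{p-1}-CW(y)^{p-1}-C_0\,e(x,y)^{p-1}.
$$

This defines $C_0$. For $|z|>r$, the last term is handled together with $f$ by (iii). For $s<|z|\le r$, use $C_0e^{p-1}W(x)\le\frac c2W(x)^p+C|\Delta\psi|^p$. Since $\int_{|z|\le r}|\Delta\psi|^pd\nu\le\varepsilon h(r)$, we obtain

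$$
\begin{aligned}
&\iint_{|x-y|\le s}|\Delta(\eta W)|^pd\pi+L(s)\int\eta^pW^p\\
&\qquad\le C\Big(\frac st\Big)^pK(s)\int_{B_{3t}(x_0)}W^p+C\int\eta^pW\,(\nu_s*W^{p-1})+C\varepsilon h(r)t^n.
\end{aligned}\tag{3.2}
$$

**Step 2: a gain at a fixed scale.** Let $t\le r$, $\theta=[1_{\{W>0\}}]_t$ and $\beta=1/(10n)$. We claim that

$$
[W^p]_t\le C\theta^{1+\beta}+C\varepsilon_t.\tag{3.3}
$$

We may assume $0<\theta^{9/10}\le1/2$. Choose $s=\theta^\beta t$, so that $[1_{\{W>0\}}]_s\le\theta^{9/10}$.

By (2.4), the left side of (3.2) is at least $c\,h(s)\int\eta^pW^p$. The first term on the right is at most $Ch(s)t^n\theta^{1+\beta}$. Since $\nu_s\le h(s)\mu_s$, Lemma 2(b) bounds the second by $Ch(s)t^n\theta^{9/8}$. Dividing by $h(s)t^n$ proves (3.3).

**Step 3: changing the scale.** We claim that there is a universal $b>1$ such that

$$
[W^p]_s\le C[W^p]_t+C\varepsilon_t\qquad\text{whenever }s\le t\le r\text{ and }h(s)\le b\,h(t).\tag{3.4}
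$$

The ratio $t/s$ may be arbitrarily large here. We may assume $s<t/2$ and $b\le5/4$. Then

$$
K(s)+\nu(s<|z|\le t/2)\le2\big(h(s)-h(t)\big)\le2(b-1)h(t).\tag{3.5}
$$

In particular $L(s)\ge h(t)/2$. Also $\nu_{t/2}\le2h(t)\mu_{t/2}$.

Let $\eta_0$ be the cutoff between $B_s(0)$ and $B_{2s}(0)$. Define the bounded function

$$
F(x_0)=s^{-n}\int\eta_0(x)^pW(x_0+x)^p\,dx.
$$

Apply (3.2) with both radii equal to $s$, and use Young's inequality on $W(x)W(x+z)^{p-1}$. The quantity $s^{-n}\int_{B_{3s}(x_0)}W^p$ is at most $C$ times the average of $F$ over $B_{4s}(x_0)$. Splitting $\nu_s$ at $|z|=t/2$ and using (3.5), we obtain

$$
F\le\tau*F+C\mu_{t/2}*F+C\varepsilon_t,
$$

where $\tau$ is a positive measure of mass at most $C(b-1)$. Fix $b$ so that this mass is at most $1/2$.

Then $S=\sum_{i\ge0}\tau^{*i}$ has mass at most $2$, and $F\le CS*\mu_{t/2}*F+C\varepsilon_t$. Iterate this $\ell$ times. Since convolutions commute, Lemma 2(a) gives

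$$
F\le CS^{*\ell}*\mu_{t/2}^{*\ell}*F+C\varepsilon_t\le C[F]_{t/2}+C\varepsilon_t\le C[W^p]_t+C\varepsilon_t .
$$

This proves (3.4).

**Step 4: iteration.** Let $t_0=r$. Choose $t_{k+1}<t_k$ with $h(t_{k+1})=b\,h(t_k)$ for as long as this is possible. Define $\kappa>0$ by $(1-p\kappa)(1+\beta)=1$. Let $d_k=d_0b^{-\kappa k}$, with $d_0$ chosen so that $\sum_{k\ge0}d_k=1/4$. Put

$$
l_k=\sum_{i<k}d_i,\qquad U_k=[(w-l_k)_+^p]_{t_k}.
$$

Apply (3.3) and (3.4) at the level $l_{k+1}$. With Chebyshev's inequality they give

$$
U_{k+1}\le C_1(U_k/d_k^p)^{1+\beta}+C_1\varepsilon b^{-k},\qquad U_0\le\varepsilon,
$$

where $C_1\ge1$. Choose $\varepsilon$ so small that $(2bC_1\varepsilon/d_0^p)^{1+\beta}\le\varepsilon$ and $2bC_1\varepsilon\le4^{-p}$. Induction gives $U_k\le2bC_1\varepsilon b^{-k}$.

If the sequence $(t_k)$ is infinite, then $t_k\to0$. If it stops at $t_k$, the last estimate applies with any $s<t_k$ in place of $t_{k+1}$. In both cases $[(w-1/4)_+^p]_s\le4^{-p}$ for arbitrarily small $s$. Lebesgue's differentiation theorem gives $w\le1/2$. ∎

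## 4. Proof of Theorem A

**Lemma 5.** *There are universal $\varepsilon_1,\delta\in(0,1/8)$ such that the following holds. If $0\le u\le1$ in $\mathbb R^n$, $h(R)\le\varepsilon_1h(r)$, and $|\mathcal Lu|\le\varepsilon_1h(r)$ in $B_R$, then $\operatorname{osc}_{B_r}u\le1-\delta/2$.*

*Proof.* We shall choose a large number $T$, then $\delta$, and then $\varepsilon_1\le\delta^{p-1}$. Since $R\ge\varepsilon_1^{-1/p}r$, we may assume $R\ge100r$. Centre the balls at $0$ and put

$$
\mu=\mu_r,\qquad P_t=e^{-t}\sum_{i\ge0}\frac{t^i}{i!}\mu^{*i},\qquad Q=P_T*\mu^{*\ell},\qquad G=Q*1_{\{u\ge1/2\}}.
$$

Replacing $u$ by $1-u$ if necessary, assume $G(0)\ge1/2$. By Lemma 2(a), $G$ has Lipschitz constant at most $C/r$, independently of $T$.

**Step 1: $G$ varies slowly.** We use the semigroup proof of the reverse Poincaré inequality; see [BGL]. Let $\Gamma(F)(x)=\int(F(x+z)-F(x))^2\mu(dz)$. For bounded $F$, Jensen's inequality gives

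$$
\frac d{dt}\,P_t*(P_{T-t}*F)^2=P_t*\Gamma(P_{T-t}*F)\ge\Gamma(P_T*F).
$$

Integrating over $[0,T]$ yields $\Gamma(G)\le1/T$ everywhere. Hence $\int|G(x+z)-G(x)|\,\mu^{*\ell}(dz)\le\ell T^{-1/2}$.

If $|x-x'|\le cr$, then by Lemma 2(a) the translates of $\mu^{*\ell}$ by $x$ and $x'$ have a common part of mass at least $1/2$. So $|G(x)-G(x')|\le4\ell T^{-1/2}$. It follows that

$$
|G(x)-G(x')|\le CT^{-1/2}\quad\text{for }|x-x'|\le r,\qquad \int|G(x+z)-G(x)|\,\nu_r(dz)\le T^{-1/2}h(r).\tag{4.1}
$$

In particular $G\ge3/8$ on $B_r$ if $T$ is large.

**Step 2: $u$ is rarely small where $G$ is large.** Let $g=\log(u+\delta)$ and $|x_0|\le R/2$. Let $X$ be uniform on $B_r(x_0)$, and let $(Z_i)$ be an independent random walk from $0$ with step law $\mu$. Since $\int\min\{1,|z|/R\}^p\,d\mu\le h(R)/h(r)\le\varepsilon_1$, for $i\ge1$ we have

$$
\mathbb P(|Z_i|>R/4)\le i\,\mu\big(|z|>R/(4i)\big)\le4^pi^{p+1}\varepsilon_1 .
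$$

Condition on $Z_i$. If $|Z_i|\le R/4$, apply (2.7) on $B_r(x_0+Z_i)$. Otherwise use $\operatorname{osc}g\le\log(2/\delta)$. Since $\varepsilon_1\log(2/\delta)\le C$,

$$
\mathbb E\big(g(X+Z_{i+1})-g(X+Z_i)\big)_+\le C(1+i)^{p+1}.
$$

The measure $Q$ is the law of $Z_{\ell+N}$, where $N$ is an independent Poisson variable of mean $T$. Summing over the steps gives

$$
\frac1{|B_r|}\int_{B_r(x_0)}\int\big(g(x+z)-g(x)\big)_+Q(dz)\,dx\le C_T.
$$

Where $u(x)<\delta$, the inner integral is at least $G(x)\log(1/(4\delta))$. Therefore

$$
\frac{|\{u<\delta,\ G>1/4\}\cap B_r(x_0)|}{|B_r|}\le\frac{4C_T}{\log(1/(4\delta))}.\tag{4.2}
$$

**Step 3: the barrier.** Let $\zeta$ be the cutoff between $B_{R/8}$ and $B_{R/4}$, and put

$$
\chi=\zeta\,\min\{1,(8G-2)_+\}.
$$

Then $\chi=1$ on $B_r$. There is a universal $c_1\in(0,1)$ such that $\chi$ has Lipschitz constant at most $\varepsilon/s$, where $s=c_1r$. We apply Proposition 4 at the radius $s$, with

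$$
v=-u/\delta,\qquad\psi=-\chi,\qquad f=\varepsilon_1\delta^{1-p}h(r).
$$

By (4.1), and by Hölder's inequality for the factor $\zeta$,

$$
\int|\chi(x+z)-\chi(x)|\,\nu_s(dz)\le C\big(T^{-1/2}+\varepsilon_1^{1/p}\big)h(s).
$$

Since $0\le\chi\le1$ and $L(s)\le h(s)$, the left side of (iii) is at most

$$
\Big[\varepsilon_1\delta^{1-p}+C\big(T^{-1/2}+\varepsilon_1^{1/p}\big)^{\min\{1,p-1\}}\Big]h(s).
$$

The set $\{w>0\}$ lies in $\{u<\delta,\ G>1/4\}\cap B_{R/4}$. So (4.2) gives $[w_+]_s\le CC_T/\log(1/(4\delta))$.

Choosing $T$, $\delta$ and $\varepsilon_1$ in this order, we satisfy all the hypotheses. Hence $\chi-u/\delta\le1/2$, and $u\ge\delta/2$ on $B_r$. ∎

*Proof of Theorem A.* By homogeneity, assume $\|u\|_\infty\le1/2$ and $\|f\|_\infty\le h(R)$. Let $\vartheta=1-\delta/2$, and let $N\ge2^p$ be a large constant. Let $r_k$ be the largest radius in $(0,R]$ with $h(r_k)=N^kh(R)$, whenever one exists. We prove by induction that $\operatorname{osc}_{B_{r_k}}u\le\vartheta^k$. This is clear for $k=0$.

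Assume it up to $k$, and put

$$
\tilde u=\vartheta^{-k}\Big(u-\inf_{B_{r_k}}u\Big),\qquad\bar u=\min\{1,\tilde u_+\}.
$$

Then $\bar u=\tilde u$ in $B_{r_k}$. We have $|\tilde u|\le2^{k-i}$ in $B_{r_i}$ for $i\le k$, and $|\tilde u|\le2^k$ everywhere. By (2.1), in $B_{r_k/2}$,

$$
|\mathcal L\bar u|\le2^{k(p-1)}h(R)+C\sum_{i=0}^k2^{(k-i)(p-1)}L(r_i/2)\le Ch(r_k),
$$

with $C$ independent of $N$. If $N$ is large and $r_{k+1}$ exists, Lemma 5 applies to $\bar u$ with the radii $r_{k+1}$ and $r_k/2$. This completes the induction.

If $N^k\le h(r)/h(R)<N^{k+1}$, then $r\le r_k$. The estimate follows with $\alpha=\log(1/\vartheta)/\log N$. The two consequences follow from $h(\infty)=0$ and $h(0+)=\nu(\mathbb R^n)$. ∎

## 5. Proof of Theorem B

**Lemma 6.** *There is a universal $N_0\ge2$ with the following property. Let $\kappa\in(0,1)$ and $h(\kappa r)\ge N_0h(r)$. Suppose $u\ge0$ in $\mathbb R^n$, $\mathcal Lu\ge0$ in $B_{21r}$, and $|\{u\ge1\}\cap B_r|\ge\kappa|B_r|$. Then $\inf_{B_r}u\ge c(n,p,\Lambda,\kappa)>0$.*

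*Proof.* From $2h(r)\le h(\kappa r)\le\kappa^{-p}K(r)+L(r)$ we get $K(r)\ge\kappa^ph(r)$. Also $K(3r)\ge3^{-p}K(r)$. So (2.6) at the radius $3r$ gives, for $\delta<1/4$,

$$
|\{u<\delta\}\cap B_{2r}|\le C_\kappa r^n\big(\log(1/(2\delta))\big)^{-p}.
$$

Let $\chi$ be the cutoff between $B_r$ and $B_{2r}$. Apply Proposition 4 at the radius $s=\kappa r$, with $v=-u/\delta$, $\psi=-\chi$ and $f=0$. We have $\kappa\le N_0^{-1/p}$, and by Hölder's inequality

$$
\int|\chi(x+z)-\chi(x)|^{p-1}\nu_s(dz)\le h(r)^{1-1/p}h(s)^{1/p}\le N_0^{-(1-1/p)}h(s).
$$

Thus the Lipschitz condition and (iii) hold if $N_0$ is large. Condition (i) holds if $\delta=\delta(\kappa)$ is small. Hence $u\ge\delta/2$ on $B_r$. ∎

**Capacitary potentials.** For a ball $B$, let $V_0(B)$ be the space of $L^p$ functions of finite energy that vanish outside $B$. By (2.5), it is a uniformly convex Banach space with norm $\mathcal E^{1/p}$.

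For a measurable $E\Subset B$, the *potential of $E$ in $B$* is the unique minimizer $v$ of $\mathcal E$ among the functions in $V_0(B)$ that are at least $1$ on $E$. Truncation shows that $0\le v\le1$. The first variation gives $\mathcal E(v,\varphi)\ge0$ whenever $\varphi\in V_0(B)$ is nonnegative on $E$. Thus $v$ is a supersolution in $B$, and

$$
\mathcal E(v,\varphi)=t\,\mathcal E(v)\qquad\text{if }\varphi\in V_0(B)\text{ equals the constant }t\text{ on }E.\tag{5.1}
$$

If $u\ge0$ is a supersolution near $\overline B$ and $u\ge1$ on $E$, then $u\ge v$. Indeed, $\varphi=(v-u)_+$ satisfies $\mathcal E(v,\varphi)-\mathcal E(u,\varphi)\le0$. The integrand of this difference is nonnegative, and positive wherever $\Delta\varphi\ne0$. So $\varphi=0$.

The next proposition uses the linear growth of truncated energies, as does [LT], together with Maz'ya's truncation method. Its constants may also depend on $\gamma$ and $A$.

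**Proposition 7.** *Let $\gamma\in(0,1/2]$, $A\ge1$ and $\kappa=(AN_0)^{-1/\gamma}$. Suppose $u\ge0$ in $\mathbb R^n$ and $\mathcal Lu\ge0$ in $B_{50r}$. Let $k>0$ and $\theta=|\{u\ge k\}\cap B_r|/|B_r|>0$. Assume that*

$$
h(t)\ge A^{-1}(r/t)^\gamma h(r)\qquad\text{for }\kappa\theta^{1/n}r\le t\le r.\tag{5.2}
$$

*Then $k^{p-1}\theta\le C\inf_{B_r}u^{p-1}$. If $p<n$, then also*

$$
k^{p-1}\theta\,h(\theta^{1/n}r)\le Ch(r)\inf_{B_r}u^{p-1}.
$$

*Proof.* Normalize $k=r=h(1)=1$, and put $\Psi(m)=m\,h(m^{1/n})$.

Suppose $0\le\varphi\in V_0(B_2)$ and $\varphi\ge1$ on a set of measure $m|B_1|$. Let $a_i$ be the value of the decreasing rearrangement of $\varphi$ at $2^{i-1}m|B_1|$. Then $a_0\ge1$, and $a_i=0$ once $2^im\ge2^{n+1}$. Inequality (2.5) for $(\varphi-a_{i+1})_+$ gives $(a_i-a_{i+1})^p\Psi(2^im)\le C\mathcal E(\varphi)$. Summing,

$$
1\le C\,\mathcal E(\varphi)^{1/p}\sum_{i\ge0,\ 2^im<2^{n+1}}\Psi(2^im)^{-1/p}.\tag{5.3}
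$$

By (5.2), this implies $\mathcal E(\varphi)\ge cm^{1-\gamma/n}$ when $m\ge\theta$. If $p<n$, then $\Psi(2^im)\ge2^{i(1-p/n)}\Psi(m)$, so it also implies $\mathcal E(\varphi)\ge c\Psi(m)$.

Let $v$ be the potential of $\{u\ge1\}\cap B_1$ in $B_2$, and write $\mathcal E(v)=\lambda^{p-1}$. By the preceding bounds, it suffices to prove $\inf_{B_1}u\ge c\lambda$.

By (5.1), for every $t>0$,

$$
\mathcal E(v\wedge t)\le\mathcal E(v,v\wedge t)\le t\lambda^{p-1}.\tag{5.4}
$$

Put $m(t)=|\{v>t\}|/|B_1|$. This is at least $\theta$ for $t<1$, and zero for $t\ge1$. Applying (5.3) to $(v\wedge t)/t$ gives

$$
m(t)\le C\min\{1,(\lambda/t)^q\},\qquad q=\frac{(p-1)n}{n-\gamma}>p-1.\tag{5.5}
$$

Let $\eta$ be the cutoff between $B_1$ and $B_2$. By (5.1), $\lambda^{p-1}=\mathcal E(v,\eta)$. Consider the pairs with $t<\max\{v(x),v(y)\}\le2t$. On them, $\iint|\Delta v|^pd\pi\le Ct\lambda^{p-1}$ by (5.4), and $\iint|\Delta\eta|^pd\pi\le Cm(t)$. Apply Hölder's inequality for each $t=2^i\lambda$ and sum over $i$:

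$$
1\le C\sum_{i\in\mathbb Z}\big(2^{i(p-1)}m(2^i\lambda)\big)^{1/p}.
$$

By (5.5), the terms are bounded by $C2^{-c|i|}$. Hence $m(2^i\lambda)\ge c$ for some $|i|\le C$. Since $u\ge v$, we get $|\{u\ge c\lambda\}\cap B_2|\ge c$.

Finally, (5.2) gives $h(\kappa)\ge N_0h(2)$. Lemma 6 on $B_2$ yields $\inf_{B_2}u\ge c\lambda$. ∎

*Proof of Theorem B.* **Sufficiency.** Assume $L\le AK$. Then $-th'\ge ph/(1+A)$. Hence $h(t)\ge(\rho/t)^\gamma h(\rho)$ for $t\le\rho<R_0$, where $\gamma=\min\{1/2,\,p/(1+A)\}$.

First let $u\ge0$ in $\mathbb R^n$ and $\mathcal Lu\ge0$ in $B_{3r/2}$. Put $\rho=r/200$, and cover $B_r$ by $C(n)$ balls of radius $\rho$ centred in $B_r$. By Lemma 6,

$$
\inf_{B_\rho(x)}u\le C\inf_{B_\rho(x')}u\qquad\text{for }x,x'\in B_r,\ |x-x'|\le\rho.
$$

By chaining, the infimum over each covering ball is at most $C\inf_{B_r}u$. The set $\{u\ge k\}$ has density at least $c\theta$ in one of these balls. Proposition 7 on that ball gives $k^{p-1}\theta\le C\inf_{B_r}u^{p-1}$, which implies the weak Harnack inequality for every $q<p-1$. If $p<n$, it also gives (1.1) with $\mathcal T=0$.

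Now let $p<n$, so that $n\ge2$, and assume only that $u\ge0$ in $B_{2r}$. We may assume $\mathcal T<\infty$. Put $\tilde u=(u+\mathcal T)1_{B_{2r}}$. By (2.1),

$$
\mathcal L\tilde u\ge-C_2h(r)\,\tilde u^{p-1}\qquad\text{in }B_{3r/2}.
$$

Choose $s>4r$ with $\nu(|z|=s)=0$. Add $C_2h(r)\sigma_s$ to $\nu$, with coefficient $1$ on the new jumps. For the new operator, $\tilde u$ is a globally nonnegative supersolution in $B_{3r/2}$. On $(0,r]$, the function $K$ is unchanged and $h$ changes by a bounded factor. The previous case therefore applies to $\tilde u$ and gives (1.1).

**Necessity.** Let $r<R_0$, and let $v$ be the potential of $B_r\setminus B_{r/2}$ in $B_{2r}$. The weak Harnack inequality gives $v\ge c'$ on $B_r$, with $c'>0$ independent of $r$.

Let $\eta$ be the cutoff between $B_{r/4}$ and $B_{r/2}$. By (5.1), $\mathcal E(v,\eta^pv)=0$. For jumps of length at most $4r$, use (3.1) with $\psi=0$ and $l=0$. Longer jumps from $B_{r/2}$ land where $v=0$. Hence

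$$
L(4r)\int\eta^pv^p\le Cr^nK(4r),
$$

and so $L(4r)\le AK(4r)$ with $A$ independent of $r$. ∎

## 6. Proof of Theorem C

Assume the hypotheses on $j$ in Theorem C. Constants may now depend on $D$, and we put $d=\log_2D$.

We normalize a radius smaller than $R_0$ to $1$, with $h(1)=1$, and centre the balls at $0$. Monotonicity gives $j(1)\le CK(1)\le C$. Iterating (1.2) gives $j(t)\le Cs^{-d}j(t+10)$ for $t\ge s$ and $s\le1$. Hence

$$
j(s)\le Cs^{-d}j(1),\qquad\nu(s<|z|\le1)\le Cs^{-d}j(1).\tag{6.1}
$$

In the next three lemmas $u$ is bounded and nonnegative in $\mathbb R^n$, and

$$
M=\Big(\int u(y)^{p-1}j(\max\{1,|y|\})\,dy\Big)^{1/(p-1)}.
$$

For $x\in B_{10}$ and $s\le1$, the same iteration gives

$$
j(|x-y|)\ge c\,j(\max\{1,|y|\}),\qquad(\nu_s*u^{p-1})(x)\le Cs^{-d}M^{p-1}.\tag{6.2}
$$

**Lemma 8.** *If $\mathcal Lu\ge0$ in $B_3$, then $\inf_{B_1}u\ge cM$.*

*Proof.* By homogeneity, it suffices to show that $u\ge1/2$ on $B_1$ when $M$ is a sufficiently large constant. Let $\chi$ be the cutoff between $B_1$ and $B_2$. Put $v=-(u\wedge2)$, $\psi=-\chi$ and $w=v-\psi$.

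Let $\varphi\ge0$ be a test function vanishing on $\{w\le0\}$. Where $\varphi(x)>0$ we have $x\in B_2$ and $u(x)<1$. For such $x$, the difference

$$
J\big(u(x)-(u(y)\wedge2)\big)-J\big(u(x)-u(y)\big)
$$

is nonnegative, vanishes if $u(y)\le2$, and is at least $cu(y)^{p-1}$ if $u(y)>4$. Using (6.2) and $\int j(\max\{1,|y|\})\,dy\le C$, we get

$$
\mathcal E(v,\varphi)\le f\int\varphi,\qquad f=C-cM^{p-1}.
$$

Pointwise, $J(\Delta v)\Delta(w_+)\ge-|\Delta\chi|^p$. Indeed, if $\Delta v$ and $\Delta w$ have opposite signs, both are bounded in absolute value by $|\Delta\chi|$. So for large $M$, the choice $\varphi=w_+$ gives $\int w_+\le C/|f|$.

Also $L(\varepsilon)\le\varepsilon^{-p}$. Thus Proposition 4 applies at the radius $\varepsilon$ when $M$ is large, and gives $u\ge1/2$ on $B_1$. ∎

**Lemma 9.** *If $\mathcal Lu\le0$ in $B_5$, $1\le\rho\le3$ and $q>0$, then*

$$
\sup_{B_\rho}u\le C_q\big(\|u\|_{L^q(B_{\rho+1})}+M\big).
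$$

*Proof.* We may assume $q\le1$. Put $\gamma=\max\{n/q,\,d/(p-1)\}$, define $\tau\in(0,1)$ by $\tau^{-\gamma}=3/2$, and let

$$
\Theta=\sup_{0<t\le1}t^\gamma\sup_{B_{\rho+1-t}}u<\infty.
$$

Suppose $\Theta>N(\|u\|_{L^q(B_{\rho+1})}+M)$, with $N$ large. Fix $t\in(0,1]$ and set

$$
H=\Theta(\tau t)^{-\gamma},\qquad\Omega=B_{\rho+1-\tau t},\qquad v=u1_\Omega/H,\qquad s=\varepsilon(1-\tau)t/2.
$$

Then $0\le v\le1$. Let $1-\psi$ be the cutoff between $B_{\rho+1-t}$ and $B_{\rho+1-(1+\tau)t/2}$. We check the hypotheses of Proposition 4 at the radius $s$.

The Lipschitz constant of $\psi$ is $\varepsilon/s$, and

$$
[w_+]_s\le Cs^{-n}\int v^q\le C_qN^{-q}.
$$

For every $\delta>0$ we have $J(X)-J(X-Y)\le\delta+C_\delta Y^{p-1}$ when $0\le X\le1$ and $Y\ge0$. The set $\{w>0\}$ has distance greater than $s$ from $\Omega^c$. So by (2.1) and (6.2), condition (ii) holds with

$$
f=\Lambda\delta h(s)+C_\delta s^{-d}(M/H)^{p-1}.
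$$

Since $e(x,y)\le v(y)$, the integral in (iii) is at most $Cs^{-d}(M/H)^{p-1}$. Finally, $s^{-d}(M/H)^{p-1}\le C_qN^{1-p}$ and $h(s)\ge1$.

Take $\delta=\varepsilon/(2\Lambda)$ and then $N$ large, independently of $t$. Proposition 4 gives $u\le H/2=\frac34\Theta t^{-\gamma}$ on $B_{\rho+1-t}$. As this holds for every $t$, it contradicts the definition of $\Theta$. The lemma follows because $\sup_{B_\rho}u\le\Theta$. ∎

**Lemma 10.** *Suppose $K(1)\le L(1)$ and $\mathcal Lu\le0$ in $B_5$. Then for every integer $N\ge1$,*

$$
\|u\|_{L^p(B_2)}\le C_N\Big(M+K(1)^{N/p}\sup_{B_3}u\Big).
$$

*Proof.* Let $s=1/(2N)$ and $W=(u-l)_+$, where $l=C_NM$. We have $L(s)\ge1/2$. If $C_N$ is large, then (2.2) and (6.2) give

$$
\int J(u(x)-u(x+z))\,a\,\nu_s(dz)\ge cu(x)^{p-1}-Cs^{-d}M^{p-1}\ge cW(x)^{p-1}
$$

for $x\in B_3$ with $W(x)>0$.

For $2\le\rho\le3-2s$, test with $\eta^pW$, where $\eta$ is the cutoff between $B_\rho$ and $B_{\rho+s}$. Use (3.1) with $\psi=0$ for the jumps of length at most $s$. This gives

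$$
\int_{B_\rho}W^p\le Cs^{-p}K(1)\int_{B_{\rho+2s}}W^p.
$$

Iterate $N$ times, starting from $\rho=2$. ∎

### Sufficiency of (1.3)

Constants may now depend on $c_*$. Let $u\ge0$ be bounded, with $\mathcal Lu=0$ in $B_{100}$, and put $m=\inf_{B_1}u$. We prove that $\sup_{B_1}u\le Cm$. By Lemma 8, $M\le Cm$. By Lemma 9, it then suffices to show that

$$
\|u\|_{L^q(B_2)}\le Cm\tag{6.3}
$$

for some $q=q(n,p,D)>0$.

**Case 1: $K(1)\le L(1)$.** We first show that

$$
j(1)\ge cK(1)^{1+d/p}.\tag{6.4}
$$

Let $s=(K(1)/4)^{1/p}$. If $\nu(s<|z|\le1)\ge K(1)/2$, then (6.4) follows from (6.1).

Otherwise $s^pK(s)\ge K(1)/2$, so $K(s)\ge2$, whereas $L(s)\le1$. By continuity, there is $t\in(s,1]$ with $K(t)=L(t)\ge1/2$. By (1.3), $j(s)\ge t^nj(t)\ge c_*/2$. Again (6.1) gives (6.4).

By the definition of $M$, we have $j(1)\int_{B_4}u^{p-1}\le CM^{p-1}$. Lemma 9 therefore gives

$$
\sup_{B_3}u\le Cj(1)^{-1/(p-1)}M.
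$$

Apply Lemma 10 with $N\ge(p+d)/(p-1)$ and use (6.4). We get $\|u\|_{L^p(B_2)}\le CM$, which proves (6.3).

**Case 2: $K(1)>L(1)$.** Fix $k>0$ with $\theta=|\{u\ge k\}\cap B_2|/|B_2|>0$. Let $\kappa$ be the constant of Proposition 7 for $\gamma=1/2$ and $A=8$, and put $s=\kappa\theta^{1/n}$.

If $\nu(s<|z|\le1)\le1/4$, then $h(t)\ge K(t)\ge t^{-p}/4$ for $s\le t\le1$. So (5.2) holds with $r=2$, and Proposition 7 gives $k^{p-1}\theta\le Cm^{p-1}$.

Otherwise (6.1) gives $j(1)\ge c\theta^{d/n}$, and

$$
k^{p-1}\theta^{1+d/n}\le Cj(1)\int_{B_2}u^{p-1}\le CM^{p-1}\le Cm^{p-1}.
$$

In both situations $\theta\le C(m/k)^{2q}$, where $2q=(p-1)/(1+d/n)$. Integrating in $k$ proves (6.3).

**Conclusion.** Return to the original scale and let $r<R_0$. Apply the result on balls of radius $r/200$ and chain them. This gives $\sup_{B_r}u\le C\inf_{B_r}u$ for every bounded $u\ge0$ that solves the equation in $B=B_{3r/2}$.

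Now let $u\ge0$ be any solution in $B_{2r}$. Use the seminorm

$$
\|g\|^p=\iint_{(B^c\times B^c)^c}|\Delta g|^pa\,d\pi.
$$

By convexity, $u$ minimizes it in $u+V_0(B)$. Let $u_k=(u\wedge k)+\varphi_k$ be the minimizer in $(u\wedge k)+V_0(B)$. Then $u_k$ solves the equation in $B$, and $0\le u_k\le k$ by truncation. Moreover

$$
\|u+\varphi_k\|\le\|u_k\|+\|(u-k)_+\|\le\|u\|+o(1).
$$

Uniform convexity gives $\|\varphi_k\|\to0$, so $u_k\to u$ in $L^p(B)$ by (2.5). The Harnack inequality passes to the limit.

### Necessity of (1.3)

Suppose the Harnack inequality holds with constant $C_H$, but there are radii $r_i<R_0$ with

$$
K(r_i)=L(r_i),\qquad r_i^nj(r_i)/K(r_i)\to0.
$$

If $R_0<\infty$, then necessarily $r_i\to0$. For each fixed $A>0$, monotonicity and (1.2) show that the $\nu$-mass between the radii $r_i$ and $Ar_i$ is $o(K(r_i))$. Therefore

$$
K(Ar_i)/K(r_i)\to A^{-p},\qquad L(Ar_i)/K(r_i)\to1.\tag{6.5}
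$$

This also proves the assertion about the limit points of $K/L$ made in the introduction.

Fix $A\ge2$, and normalize the radius $Ar_i$ to $1$, with $h(1)=1$. As $i\to\infty$, we have $j(1)\to0$. By (6.5) and (6.1),

$$
t^pK(t)\to(1+A^p)^{-1}\qquad\text{for each fixed }t\in(0,1].\tag{6.6}
$$

Let $u$ be the potential of $B_8\setminus B_7$ in $B_{200}$. It is a supersolution in $B_{200}$ and a solution in $B_7$, and $M^{p-1}\le Cj(1)\to0$.

By (6.6), there is $\kappa=\kappa(A)\le1/8$ with $h(8\kappa)\ge N_0\ge N_0h(8)$ for large $i$. So Lemma 6 on $B_8$ gives

$$
m:=\inf_{B_3}u\ge c(A)>0.
$$

On the other hand, Lemma 10 with $N=1$ and the Harnack inequality on $B_3$ give

$$
m\le C\big(M+K(1)^{1/p}C_Hm\big),
$$

with $C$ independent of $A$. Divide by $m$ and let $i\to\infty$. We obtain $1\le CC_H/A$, which is false for large $A$. This completes the proof of Theorem C. ∎

**Example.** Let $\rho_i=2^{-i^2}$ and

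$$
j(t)=\sum_{i\ge1}i!\,\rho_i^{-n}(1+t/\rho_i)^{-n-p-1}.
$$

This kernel is decreasing and doubling, and has infinite mass. At $r=\lambda i^{1/p}\rho_i$, locally uniformly in $\lambda>0$,

$$
L(r)\sim c\,(i-1)!,\qquad K(r)\sim c'\lambda^{-p}(i-1)!,\qquad r^nj(r)=o\big((i-1)!\big).
$$

Hence (1.3) fails, and $L/K$ is unbounded. By Theorems B and C, both Harnack inequalities fail for every coefficient $a$. By Theorem A, all bounded solutions are nevertheless continuous.
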